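\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Rank}{\operatorname{Rank}}
\newcommand{\fillvol}{\operatorname{Fillvol}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\lm}{\mathcal{L}}
\newcommand{\mass}[1]{\mathbf{M}(#1)}
\newcommand{\intcurr}{\mathbf{I}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\hdiv}{\widehat{\operatorname{div}}}

\begin{document}

\title[Higher divergence and the Euclidean rank]{Higher divergence and the Euclidean rank of Hadamard spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

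\begin{abstract}
We give a short proof of Wenger's theorem that the homological divergence functions detect the Euclidean rank of a proper cocompact Hadamard space. The lower bound follows from Fubini's theorem and the convexity of distance functions on a flat. The upper bound follows by pushing a filling out of a ball with a single Lipschitz map. No compactness theorem for currents is needed.
\end{abstract}

\keywords{Higher divergence, Hadamard spaces, Euclidean rank, integral currents}

\maketitle

\section{Introduction and statement of the main result}

Brady and Farb \cite{BF} defined the higher divergence of a Hadamard manifold by asking how much volume it takes to fill a sphere lying far from a base point if the filling, too, has to stay far from that point. For symmetric spaces of non-compact type, the results of \cite{BF}, Leuzinger \cite{Leu} and Hindawi \cite{Hin} show that the answer changes from exponential to polynomial when the dimension of the sphere reaches the rank. In \cite{W-div} Wenger introduced a homological variant $\hdiv_k(X)$ and proved that its growth changes at the rank for every proper cocompact Hadamard space $X$. The purpose of this article is to give a simpler proof of his theorem.

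The invariant $\hdiv_k(X)$ is a family of functions $\delta^k_{x_0,\varrho,A}$. The value $\delta^k_{x_0,\varrho,A}(r)$ is the mass required, in the worst case, to fill an integral $k$-cycle of mass at most $Ar^k$ on the sphere of radius $r$ about $x_0$ without entering the open ball of radius $\varrho r$. See Section~\ref{sec:prelim} for details. Growth is measured as in \cite{W-div}.

\begin{defn}
The notation $\hdiv_k(X)\succeq r^\beta$ means that, for some $A_0>0$,
\[
 \liminf_{r\to\infty} r^{-\beta}\,\delta^k_{x_0,\varrho,A_0}(r)>0
 \qquad\text{for all $x_0\in X$ and $\varrho\in(0,1]$.}
\]
The notation $\hdiv_k(X)\preceq r^\beta$ means that, for some $\varrho_0\in(0,1]$,
\[
 \limsup_{r\to\infty} r^{-\beta}\,\delta^k_{x_0,\varrho_0,A}(r)<\infty
 \qquad\text{for all $x_0\in X$ and $A>0$.}
\]
\end{defn}

Let $\Rank X$ be the largest $n$ for which $\R^n$ embeds isometrically in $X$.

\begin{thm}[Wenger \cite{W-div}]\label{thm:main}
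For every proper cocompact Hadamard space $X$ and every $k\in\N$,
\begin{enumerate}
 \item[(i)] $k=\Rank X-1$ implies $\hdiv_k(X)\succeq r^{k+2}$;
 \item[(ii)] $k\geq\Rank X$ implies $\hdiv_k(X)\preceq r^{k+1}$.
\end{enumerate}
\end{thm}

The proof of (i) in \cite{W-div} adapts an argument of Lang and Schroeder \cite{LS}. It places many cubes in a flat $F$ of maximal dimension, fibers part of each cube by polygonal arcs, slices the filling over these arcs, and bounds the lengths of the slices by \cite[Lemma 3.1]{LS}. A separate homotopy argument treats base points outside $F$. We use a double count instead. Consider the pairs $(x,y)$, with $x$ in the filling and $y$ in one large cube of $F$, such that the convex function $d(x,\cdot)|_F$ has small slope at $y$. Up to constants, each $y$ is paired with mass at least $r^{k+1}$, and each $x$ with volume at most $r^k$. Fubini's theorem then gives (i) for every base point.

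For (ii), the original proof constructs a non-zero integral $(k+1)$-current in an asymptotic cone. This involves the solution of Plateau's problem, Gromov's compactness theorem, the compactness and closure theorems for currents, and the equivalence of weak and flat convergence \cite{W-flat}. The structure theory of rectifiable currents and metric differentiation then lead to a contradiction. We replace all of these steps by an explicit Lipschitz map, which moves points only slightly and collapses the inner part of a filling to a $k$-dimensional set. Two general results used in \cite{W-div} remain. One is the Euclidean isoperimetric inequality \cite{W-iso}, which does not involve the rank. The other is Kleiner's bound on the dimension of asymptotic cones \cite{Kl}, which does not involve fillings. Neither is needed for (i).

Statement (ii) can also be deduced from Wenger's later sub-Euclidean isoperimetric inequality \cite{W-rank}. That is a stronger theorem, whose proof requires a thick-thin decomposition of cycles. It is also an input to Peteranderl's linear inequality for spaces of finite asymptotic Nagata dimension \cite{Pet}. For related results on fillings and divergence in higher rank see \cite{KL,GL,HKS}. We use none of these works.

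Our three lemmas have the following antecedents. Lemma~\ref{lem:slope} takes over the role of \cite[Lemma 3.1]{LS}, and its proof is the familiar construction of a flat of too large dimension by a limit argument; compare \cite{AS,LS}. Lemma~\ref{lem:collapse} is a Lipschitz form of Alexandroff's approximation of a compact set by the nerve of a covering. Such maps go back, in filling problems, to Gromov \cite{Gr}; see \cite{LSch,BWY} for versions based on the Nagata dimension, and \cite{Pet,St} for their use on minimizing fillings. The observation made here is that the covering dimension of a single compact limit set suffices, since (ii) tolerates any Lipschitz constant that is independent of the radius. Lemma~\ref{lem:density} is not new. It is a density estimate due to Ambrosio and Kirchheim \cite[Theorem 10.6]{AK}, also used in \cite{W-iso,W-div}, and we include its short proof.

\medskip

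The paper is organized as follows. Section~\ref{sec:prelim} collects the definitions and the results that we quote. In Section~\ref{sec:proof} we prove the two parts of Theorem~\ref{thm:main}, independently of each other.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$. Closed balls, open balls and spheres are denoted by $B(x,r)$, $U(x,r)$ and $S(x,r)$, and Lebesgue and Hausdorff measures by $\lm^n$ and $\hm^n$.

\subsection{Hadamard spaces and asymptotic cones}

A Hadamard space is a complete ${\rm CAT}(0)$-space $(X,d)$. It is proper if its closed balls are compact, and cocompact if the images of some compact set under the isometries of $X$ cover $X$. A flat is a subset isometric to some $\R^n$. The following basic facts can be found in \cite[II.1, II.2, II.8]{BH}.

The metric is convex, and the nearest point projection onto a closed convex set is $1$-Lipschitz. If $t\mapsto c(x,p,t)$, $t\in[0,1]$, is the constant speed geodesic from $x$ to $p$, then convexity gives
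\begin{equation}\label{eq:convex}
 d\big(c(x,p,t),c(x',p,t')\big)\leq d(x,x')+|t-t'|\,d(x,p).
\end{equation}
Any four points satisfy the quadrilateral inequality
\begin{equation}\label{eq:quad}
 \big|d(x,y')^2-d(x,y)^2-d(x',y')^2+d(x',y)^2\big|\leq 2\,d(x,x')\,d(y,y').
\end{equation}
Indeed, in the plane the expression between the bars equals $2\langle x'-x,y'-y\rangle$. In general one compares $x,x',y',y$ with a planar quadrilateral having the same sides and no shorter diagonals \cite[II.1.11]{BH}, and then exchanges $x$ and $x'$. We also need the sandwich lemma \cite[II.2.12]{BH}: if $F_1,F_2$ are closed convex sets and every point of either one has distance $t$ from the other, then their convex hull is isometric to $F_1\times[0,t]$.

Fix $x_0\in X$, a sequence $r_m\to\infty$ and a non-principal ultrafilter $\omega$ on $\N$. The asymptotic cone $X_\omega$ consists of the sequences $(x_m)$ with $d(x_0,x_m)/r_m$ bounded. Their distance is $\lim_\omega d(x_m,x'_m)/r_m$, and sequences at distance zero are identified. This is a complete metric space.

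\begin{thm}[{Kleiner \cite[Theorems A and C]{Kl}}]\label{thm:kleiner}
If $X$ is a proper cocompact Hadamard space, then every compact subset of an asymptotic cone of $X$ has covering dimension at most $\Rank X$.
\end{thm}

Recall that a compact metric space of covering dimension at most $k$ has finite coverings by closed sets of arbitrarily small diameter in which no $k+2$ members have a common point.

\subsection{Integral currents}

We denote by $\intcurr_k(X)$ the group of integral $k$-currents in the sense of Ambrosio and Kirchheim \cite{AK}. A current $T\in\intcurr_k(X)$ has a finite mass measure $\|T\|$, which is concentrated on the support $\spt T$ and vanishes on $\hm^k$-null sets. Its mass is $\mass{T}=\|T\|(X)$. We call $T$ a cycle if $\partial T=0$, and $S\in\intcurr_{k+1}(X)$ a filling of $T$ if $\partial S=T$. The fillings of $T$ form a complete metric space with the distance $\mass{S-S'}$. We use four further standard facts.

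\begin{enumerate}
 \item[(C1)] If $E$ is a Borel set and $g_1,\dots,g_k$ are $1$-Lipschitz functions, then $|T(\chi_E,g_1,\dots,g_k)|\leq\|T\|(E)$.
 \item[(C2)] For an $L$-Lipschitz map $\Psi$, the push-forward $\Psi_\#T$ is an integral current which depends only on $\Psi|_{\spt T}$. It satisfies $\partial\Psi_\#T=\Psi_\#\partial T$ and $\|\Psi_\#T\|\leq L^k\Psi_\#\|T\|$.
 \item[(C3)] Integration over a convex body $\Omega\subset\R^n$ defines a current $\cur{\Omega}\in\intcurr_n(\R^n)$. Its boundary has support $\partial\Omega$ and mass $\hm^{n-1}(\partial\Omega)$. By the constancy theorem \cite[4.1.7]{Fed}, $\cur{\Omega}$ is the only filling of $\partial\cur{\Omega}$ in $\R^n$.
 \item[(C4)] Let $R\in\intcurr_{k+1}(X)$ and $\beta(t)=\|R\|(B(x,t))$. For almost every $t\in(0,\dist(x,\spt\partial R))$, the restriction $R_t$ of $R$ to $B(x,t)$ is integral and $\mass{\partial R_t}\leq\beta'(t)$; see \cite[Theorems 5.6 and 5.7]{AK}.
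\end{enumerate}

\begin{thm}[{Wenger \cite[Theorem 1.2 and Corollary 1.4]{W-iso}}]\label{thm:iso}
For each $k\in\N$ there is a constant $C=C(k)$ such that every integral $k$-cycle $T$ in a Hadamard space has a filling of mass at most $C\,\mass{T}^{(k+1)/k}$.
\end{thm}

\subsection{The homological divergence}

For a closed set $Y\subset X$, let $\fillvol_Y(T)\in[0,\infty]$ be the infimum of the masses of the fillings of $T$ supported in $Y$. For $k\in\N$, $x_0\in X$, $\varrho\in(0,1]$ and $A>0$ put
\[
 \delta^k_{x_0,\varrho,A}(r):=\sup_T\ \fillvol_{X\setminus U(x_0,\varrho r)}(T),
\]
where $T$ runs over the cycles in $\intcurr_k(X)$ with compact support in $S(x_0,r)$ and $\mass{T}\leq Ar^k$. The family of these functions is $\hdiv_k(X)$.

\section{Proof of the main result}\label{sec:proof}

Throughout this section $X$ is a proper cocompact Hadamard space.

\subsection{The lower bound}

The rank enters only through the following lemma. It says that a distance function cannot be almost constant on a large part of a flat of maximal dimension.

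\begin{lem}\label{lem:slope}
Let $F\subset X$ be a flat of dimension $n=\Rank X\geq1$, identified with $\R^n$, and let $V=\{\pm e_1,\dots,\pm e_n\}$. There is $s\geq1$ such that for all $x\in X$ and $y\in F$,
\[
 \max_{v\in V}\,d(x,y+sv)>d(x,y)+1.
\]
\end{lem}

\begin{proof}
Suppose that for each $m\in\N$ the inequality with $s=m$ fails for some $x_m,y_m$, and put $h_m=d(x_m,y_m)$. The triangle inequality gives $2m\leq2(h_m+1)$, so $h_m\to\infty$. By convexity,
\begin{equation}\label{eq:plateau}
 d(x_m,y_m+z)-h_m\leq1\qquad\text{whenever }|z_1|+\dots+|z_n|\leq m.
\end{equation}
Choose isometries $\gamma_m$ taking $y_m$ into a fixed compact set. Along a subsequence, the maps $z\mapsto\gamma_m(y_m+z)$ converge to an isometry from $\R^n$ onto a flat $F'$, the points $\gamma_mx_m$ converge to a point $\xi$ at infinity, and $d(\gamma_mx_m,\cdot)-h_m$ converges to a Busemann function $b$ of $\xi$. On $F'$ the function $b$ is convex, vanishes at the origin, and is bounded above by \eqref{eq:plateau}. Hence $b=0$ on $F'$.

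Fix $t>0$. For $q\in F'$ let $f(q)$ be the point at distance $t$ from $q$ on the ray from $q$ to $\xi$. Then $f$ is $1$-Lipschitz and $b\circ f=-t$. Since $b$ is $1$-Lipschitz, we have $d(f(q),q')\geq t$ for all $q,q'\in F'$, with equality for $q'=q$. The projection onto $F'$ is therefore a $1$-Lipschitz left inverse of $f$. So $f(F')$ is a flat, and the sandwich lemma, applied to $F'$ and $f(F')$, gives an isometric copy of $\R^n\times[0,t]$ in $X$. As $t$ is arbitrary, cocompactness and the Arzel\`a--Ascoli theorem yield a flat of dimension $n+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $n=k+1$, let $F$, $V$ and $s$ be as in Lemma~\ref{lem:slope}, and let $A_0$ be the area of the unit sphere in $\R^n$. Fix $x_0\in X$ and $\varrho\in(0,1]$. Translate the coordinates of $F$ so that $0$ is the point of $F$ nearest to $x_0$, and let $r$ be so large that $d(x_0,0)<\varrho r/4$.

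The convex body $\Omega=F\cap B(x_0,r)$ lies between the Euclidean balls of radii $3r/4$ and $r$ about $0$. Since surface area is monotone for convex bodies, the cycle $T=\partial\cur{\Omega}$ has mass at most $A_0r^k$. Its support is a compact subset of $S(x_0,r)$. Let $S$ be any filling of $T$ supported outside $U(x_0,\varrho r)$. We have to bound $\mass{S}$ from below.

For $x\in X$ consider the convex function $u_x=d(x,\cdot)|_F$, and let $\partial_iu_x$ be its right derivative in the direction $e_i$. Put $a=\varrho r/(4\sqrt n)$ and $Q=[-a,a]^n\subset F$, and define
\[
 E=\big\{(x,y)\in X\times Q:\ |\partial_iu_x(y)|\leq1/s\text{ for }i=1,\dots,n\big\}.
\]
This is a Borel set, because $\partial_iu_x(y)$ is a pointwise limit of continuous functions of $(x,y)$. We estimate its sections $E_x\subset Q$ and $E^y\subset X$.

We first claim that
\begin{equation}\label{eq:thin}
 \lm^n(E_x)\leq2ns\,(2a)^{n-1}\qquad\text{for all }x\in X.
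\end{equation}
By Lemma~\ref{lem:slope}, $E_x$ is the union of the $2n$ sets
\[
 E_{x,v}=\{y\in E_x:\ u_x(y+sv)>u_x(y)+1\},\qquad v\in V.
\]
Let $v=\pm e_i$, and suppose that $y$ and $y+tv$ lie in $E_x$ for some $t\geq s$. As $\partial_iu_x$ is monotone on the segment joining these points, $|\partial_iu_x|\leq1/s$ on the whole segment. Thus $u_x(y+sv)\leq u_x(y)+1$, that is, $y\notin E_{x,v}$. It follows that $E_{x,v}$ meets each line parallel to $v$ in a set of diameter at most $s$. This proves \eqref{eq:thin}.

Next we claim that
\begin{equation}\label{eq:thick}
 \|S\|(E^y)\geq(2a/s)^n\qquad\text{for all }y\in Q.
\end{equation}
Fix $y\in Q$ and define $g=(g_1,\dots,g_n)\colon X\to\R^n$ by
\[
 g_i(x)=-u_x(y)\,\partial_iu_x(y)=\lim_{t\searrow0}\frac{d(x,y)^2-d(x,y+te_i)^2}{2t}.
\]
Each $g_i$ is $1$-Lipschitz by \eqref{eq:quad}, and $g(x)=x-y$ for $x\in F$. Hence $g_\#S=\cur{\Omega-y}$ by (C2) and (C3). The cube $W=[-a/s,a/s]^n$ is contained in $\Omega-y$, since $|y+w|\leq\varrho r/2$ for $w\in W$. Therefore (C1) gives
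\[
 (2a/s)^n=\lm^n(W)=S(\chi_W\circ g,g_1,\dots,g_n)\leq\|S\|(g^{-1}(W)).
\]
For $x\in\spt S$ we have $u_x(y)\geq\varrho r-d(x_0,y)\geq\varrho r/2\geq a$. Consequently $\spt S\cap g^{-1}(W)\subset E^y$, which proves \eqref{eq:thick}.

By Fubini's theorem,
\[
 (2a)^n(2a/s)^n\leq\int_Q\|S\|(E^y)\,dy=\int_X\lm^n(E_x)\,d\|S\|(x)\leq2ns\,(2a)^{n-1}\,\mass{S}.
\]
Since $S$ was arbitrary and $n+1=k+2$, we conclude that
\[
 \delta^k_{x_0,\varrho,A_0}(r)\geq\frac1{2n}\left(\frac{\varrho r}{2s\sqrt n}\right)^{k+2}.\qedhere
\]
\end{proof}

\subsection{The upper bound}

Given a sequence $r_m\to\infty$, we write $X_m$ for the Hadamard space $(X,d/r_m)$. We call sets $K_m\subset X_m$ \emph{uniformly totally bounded} if for every $\eta>0$ there is $J$, independent of $m$, such that $K_m$ is covered by $J$ closed balls of $X_m$ with radius $\eta$ and centers in $K_m$.

\begin{lem}\label{lem:collapse}
Let $k\geq\Rank X$ and $\varepsilon>0$. Let $K_m\subset X_m$ be non-empty, uniformly totally bounded subsets of the unit balls about $x_0$. Then there is $L$ such that for infinitely many $m$ there exists an $L$-Lipschitz map $\Psi\colon X_m\to X_m$ with the following properties:
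\begin{enumerate}
 \item[(a)] $\Psi$ moves each point by at most $\varepsilon$;
 \item[(b)] $\Psi$ fixes each point at distance at least $\varepsilon$ from $K_m$;
 \item[(c)] $\hm^{k+1}(\Psi(K_m))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K\subset X_\omega$ be the closure of the set of points $(x_m)$ with $x_m\in K_m$. It is totally bounded, hence compact. By Theorem~\ref{thm:kleiner} it is a union of closed sets $C_1,\dots,C_N$ of diameter at most $\varepsilon/2$, no $k+2$ of which have a common point. By compactness there is $\eta\in(0,\varepsilon/6)$ such that each point of $K$ is within distance $5\eta$ of at most $k+1$ of the $C_i$.

We transfer this covering to $X_m$. Cover each $K_m$ by closed $\eta$-balls with centers $z^1_m,\dots,z^J_m\in K_m$, and put $z^j=(z^j_m)\in K$. For $\omega$-almost every $m$, and so for infinitely many $m$, all distances between the $z^j_m$ differ by less than $\eta$ from the corresponding distances between the $z^j$. Fix such an $m$; from now on $d$ and $\dist$ refer to $X_m$. Put $Z_i=\{z^j_m: z^j\in C_i\}$, so that $\diam Z_i\leq\varepsilon/2+\eta$. Omitting those $Z_i$ which are empty, choose $p_i\in Z_i$ and define
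\[
 \varphi_i(x)=\max\big\{0,\,\min\{1,\,2-\dist(x,Z_i)/\eta\}\big\}.
\]
These functions are $\eta^{-1}$-Lipschitz and have three properties.
\begin{enumerate}
 \item[(P1)] If $x\in K_m$, then $\varphi_i(x)=1$ for some $i$.
 \item[(P2)] If $\varphi_i(x)>0$, then $d(x,p_i)<2\eta+\diam Z_i<\varepsilon$.
 \item[(P3)] For each $x$, at most $k+1$ of the numbers $\varphi_i(x)$ are positive.
\end{enumerate}
To see (P3), choose a point of $Z_i\cap U(x,2\eta)$ for each $i$ with $\varphi_i(x)>0$. The corresponding points of the sets $C_i$ are within $5\eta$ of one another, so there are at most $k+1$ such $i$.

Now move $x$ towards $p_1,\dots,p_N$ in turn:
\[
 \Psi_0(x)=x,\qquad\Psi_i(x)=c\big(\Psi_{i-1}(x),p_i,\varphi_i(x)\big),\qquad\Psi=\Psi_N.
\]
By (P2), all the points $\Psi_i(x)$ lie in the convex ball $B(x,\varepsilon)$, which proves (a). Property (b) also follows from (P2), since $p_i\in K_m$. If $\varphi_i(x)>0$ then $d(\Psi_{i-1}(x),p_i)\leq2\varepsilon$, and \eqref{eq:convex} gives
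\[
 d(\Psi_i(x),\Psi_i(x'))\leq d(\Psi_{i-1}(x),\Psi_{i-1}(x'))+\frac{2\varepsilon}{\eta}\,d(x,x').
\]
The same holds by symmetry if $\varphi_i(x')>0$, and trivially if $\varphi_i(x)=\varphi_i(x')=0$. Hence $\lip(\Psi)\leq L:=1+2N\varepsilon/\eta$, a bound independent of $m$.

Finally let $x\in K_m$. By (P1), $\Psi_i(x)=p_i$ for some $i$, and by (P3) at most $k$ of the later steps move the point. So $\Psi(x)$ is reached from one of the $p_i$ by $k$ moves of the form $q\mapsto c(q,p_l,t)$ with $t\in[0,1]$. For each of the finitely many choices of indices, the points reached in this way form a Lipschitz image of $[0,1]^k$, by \eqref{eq:convex}. This proves (c).
\end{proof}

The sets $K_m$ will come from the following standard estimate.

\begin{lem}\label{lem:density}
For each $k\in\N$ there is $\theta>0$ such that every integral $k$-cycle $T$ in a Hadamard space has a filling $R$ with $\mass{R}\leq C\,\mass{T}^{(k+1)/k}$ and
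\[
 \|R\|(B(x,t))\geq\theta\,t^{k+1}\qquad\text{for }x\in\spt R,\quad 0<t<\dist(x,\spt T).
\]
\end{lem}

\begin{proof}
Start from a filling given by Theorem~\ref{thm:iso}. Ekeland's variational principle \cite{Ek}, applied to the mass on the complete space of fillings of $T$, yields a filling $R$ of no larger mass such that
\[
 \mass{R}\leq\mass{R'}+\tfrac12\mass{R-R'}\qquad\text{for all fillings $R'$ of $T$.}
\]
Let $x\in\spt R$, and let $\beta$ and $R_t$ be as in (C4). Take $R'=R-R_t+P$, where $P$ is a filling of $\partial R_t$ given by Theorem~\ref{thm:iso}. We obtain
\[
 0<\beta(t)\leq3\,\mass{P}\leq3C\,\beta'(t)^{(k+1)/k}
\]
for almost every $t\in(0,\dist(x,\spt T))$. At these $t$ the non-decreasing function $\beta^{1/(k+1)}$ has derivative at least $(3C)^{-k/(k+1)}/(k+1)$. Integration gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We show that every $\varrho\in(0,1)$ can serve as $\varrho_0$. Suppose that the required bound fails for some $x_0$ and $A$. After rescaling, this gives $r_m\to\infty$ and cycles $T_m\in\intcurr_k(X_m)$ with
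\begin{equation}\label{eq:contra}
 \spt T_m\subset S(x_0,1),\qquad\mass{T_m}\leq A,\qquad\fillvol_{X_m\setminus U(x_0,\varrho)}(T_m)\to\infty.
\end{equation}
Here and below all distances and masses are taken in $X_m$. Let $R_m$ be a filling of $T_m$ as in Lemma~\ref{lem:density}, so that $\mass{R_m}\leq M:=CA^{(k+1)/k}$. Put $\varepsilon=(1-\varrho)/3$ and
\[
 K_m=\{x_0\}\cup\big(\spt R_m\cap B(x_0,\varrho+\varepsilon)\big).
\]
This compact set has distance at least $2\varepsilon$ from $\spt T_m$. For $0<\eta<\varepsilon$, a subset of $K_m$ with mutual distances greater than $\eta$ has at most $1+M\theta^{-1}(2/\eta)^{k+1}$ points, by Lemma~\ref{lem:density}. So the $K_m$ are uniformly totally bounded, and Lemma~\ref{lem:collapse} provides, for infinitely many $m$, an $L$-Lipschitz map $\Psi$ satisfying (a)--(c).

Put $S_m=\Psi_\#R_m$. By (b) and (C2), $S_m$ is a filling of $T_m$ with $\mass{S_m}\leq L^{k+1}M$. By (a), each point of $\spt R_m$ which $\Psi$ maps into $U(x_0,\varrho)$ belongs to $K_m$. Hence $\|S_m\|$ vanishes on $U(x_0,\varrho)\setminus\Psi(K_m)$, by (C2). It also vanishes on $\Psi(K_m)$, by (c). Thus $S_m$ is supported outside $U(x_0,\varrho)$, and
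\[
 \fillvol_{X_m\setminus U(x_0,\varrho)}(T_m)\leq L^{k+1}M
\]
for infinitely many $m$. This contradicts \eqref{eq:contra}.
\end{proof}

\begin{rmrk}
In \cite{W-div} the divergence is also defined for $k=0$, with the condition $T(1)=0$ in place of $\partial T=0$. Theorem~\ref{thm:main} holds in this case too. The proof of (i) applies unchanged, with $A_0=2$. Part (ii) is trivial: an unbounded proper cocompact Hadamard space contains a line, so in rank zero all large spheres are empty.
\end{rmrk}

\end{document}
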